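# Optimal period finding in distributed quantum computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon's problem on $n$ bits can be solved with $n+O(2^t)$ queries in total by processors that have $n-t$ qubits and communicate only classically. For $t=1$ this lowers the $O(n^2)$ of Avron, Casper and Rozen to $n+16$. The known extensions of their algorithm to larger $t$ use quantum communication and $O(2^tn)$ oracle calls. Among algorithms that make one query per circuit, our count is optimal for $t\le n/16$. It is optimal for all $t\le n/2$ if the output register is used as in Simon's circuit. If the oracle may only be split by freezing input bits, the complexity is $\Theta(n^t\log n)$ for every fixed $t$.

## 1 Introduction

Small quantum processors are much easier to connect by classical links than by quantum ones. How much of a quantum speedup is lost when every processor is a few qubits short of the size of the problem?

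Simon's problem [1] is a natural test. One large processor finds the period of a function on $n$ bits with $\Theta(n)$ queries [1, 2], while a classical computer needs $\Theta(2^{n/2})$. Avron, Casper and Rozen [3] split the oracle by freezing one input bit, and try different bits until the period shows up. This saves one qubit, needs no quantum communication and costs $O(n^2)$ queries.

Tan et al. [4] freeze $t$ bits and give each of the $2^t$ subfunctions to its own node. Every node makes $O(n)$ queries, so the total is $O(2^tn)$, and the nodes teleport their registers to each other. Later work made this scheme exact [5] and reduced the number of qubits per node [6, 7]. Zhou et al. [8] propose much smaller nodes. As we understand their scheme, its node oracles are new functions compiled from $f$ rather than restrictions of $f$, so its query counts are not comparable.

We return to the setting of [3], where communication is classical and the oracle can be split anew between circuits. For processors with $n-t$ qubits we show:

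- If the split may freeze parities of the input bits, $n+O(2^t)$ queries and polynomial classical work per query suffice (section 3). Up to $\log n$ qubits can therefore be removed at the price of a constant factor.
- If the split may only freeze the bits themselves, exactly as in [3], $O(n^t\log n)$ queries suffice for fixed $t$ (section 4).
- Among algorithms with one query per circuit, the first bound is optimal for $t\le n/16$ and the second for every fixed $t$ (section 5).

The first algorithm moves a subspace in such a way that the period, once inside, never leaves. The closest earlier idea we know is the stabilizer learning algorithm of Bittel et al. [9], where random updates can enlarge, but never shrink, the group of diagonal stabilizers.

The lower bounds fix the oracle at a few influential addresses, as is done in classical simulations of quantum queries to random oracles [10, 11, 12]. They then compare likelihoods one circuit at a time, in the manner of [13].

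## 2 Distributed computation of periodic functions

Addition of bit strings is bitwise, $N=2^n$, $k=n-t$ with $1\le t<n$, and $\log$ is to base 2.

### 2.1 The task

We are given $f:\{0,1\}^n\to\{0,1\}^m$ with $f(x+s)=f(x)$ for an unknown $s\neq0$, and must find $s$. We say that $f$ has *gap* $\beta\in(0,1/2]$ if

$$
\Pr_{x,z}\big[z\cdot f(x)\ne z\cdot f(x+u)\big]\ge\beta\qquad\text{for all }u\notin\{0,s\}. \tag{2.1}
$$

Here $x$ is uniform and $z$ is a uniform nonzero $m$-bit string.

*Simon's promise* is that $f(x)=f(x')$ only when $x+x'\in\{0,s\}$, and it gives $\beta=1/2$. For the Boolean functions of [3], Eq. (2.1) says that $f$ is far from having a second period, a condition of the kind used in [14]. Some such condition is needed even on one large processor, since finding the period of a function supported on a single pair is an unstructured search.

### 2.2 Splitting the function

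An *affine split* restricts $f$ to a coset $a+V$ of a $k$-dimensional subspace $V$. If the columns of $B$ are a basis of $V$, the subfunction is

$$
\xi\mapsto f(a+B\xi),\qquad \xi\in\{0,1\}^k .
$$

A *coordinate split* is the special case

$$
V_J=\{x: x_j=0\text{ for all }j\in J\},\qquad |J|=t .
$$

The even and odd parts of [3] are the coordinate splits with $t=1$.

### 2.3 Distributed quantum algorithms

A *run* is a circuit that prepares a state, makes one query and measures. Its *support* $A$ is the set of addresses $x$ that the query involves. On a processor with $k$ address qubits, $|A|\le2^k$.

A *distributed algorithm* is a sequence of runs, each chosen from the outcomes of the earlier ones. Only classical information passes between runs, so they may take place on different processors. The cost $Q$ is the total number of runs.

### 2.4 Circuits and depth

In [3] a Boolean function is given in disjunctive normal form (DNF), with one term for each $x$ where it equals 1. Its phase oracle has one multiply controlled $Z$ gate per term, dressed with $X$ gates.

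An affine split of this circuit is as simple as a coordinate split. Delete the terms with $x\notin a+V$, and replace each remaining $x=a+B\xi$ by the term for $\xi$. The result is a DNF circuit on $k$ qubits. For uniform $a$, each term survives with probability $2^{-t}$. The reduction in depth that motivated [3] is therefore retained.

## 3 Simon's algorithm with affine splits

### 3.1 Fourier sampling on a subspace

To *sample* $V$, draw $a$ and $z\ne0$ uniformly and put $g(\xi)=z\cdot f(a+B\xi)$. Apply $H^{\otimes k}(-1)^gH^{\otimes k}$ to $|0\rangle^{\otimes k}$ and measure. This is one query. The random $z$ reduces the output to one bit, as in [15].

The outcome $y$ has probability $P(y)=\big|2^{-k}\sum_\xi(-1)^{g(\xi)+\xi\cdot y}\big|^2$. Hence

$$
\sum_yP(y)(-1)^{y\cdot \xi'}=2^{-k}\sum_\xi(-1)^{g(\xi)+g(\xi+\xi')} .
$$

Regard $y$ as the linear functional $y(B\xi')=y\cdot\xi'$ on $V$. Averaging over $a$ and $z$ gives

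$$
\Pr[y(u)=1]=\Pr_{x,z}\big[z\cdot f(x)\neq z\cdot f(x+u)\big],\qquad u\in V. \tag{3.1}
$$

So $y(s)=0$ with certainty if $s\in V$. Every other nonzero $u\in V$ has $y(u)=1$ with probability at least $\beta$.

### 3.2 Trapping the period

A random $V$ contains $s$ with probability about $2^{-t}$, and it takes about $k$ samples to find out whether it does. Testing one subspace after another would cost about $2^tk$ queries.

The test can be skipped. After a single sample $y\neq0$, we know that the half of $V$ on which $y=1$ does not contain $s$. We discard that half and replace it with new candidates.

> **Algorithm 3.1**
>
> 1. Start with any $k$-dimensional subspace $V$.
> 2. Repeat $T$ times: sample $V$. If $y\ne0$, draw $v$ uniformly from $\{0,1\}^n\setminus V$ and replace $V$ by $\ker y+\{0,v\}$.
> 3. Sample the final $V$ another $R$ times. If the common kernel of these samples has exactly one nonzero vector, return it.

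Consider one repetition of step 2. If $s\in V$, then $s\in\ker y$ and $s$ stays in $V$.

If $s\notin V$, then Eq. (3.1), applied to any nonzero $u\in V$, shows that $y\neq0$ with probability at least $\beta$. The new subspace contains $s$ exactly when $v\in s+\ker y$. This coset has $2^{k-1}$ elements and is disjoint from $V$. So, whatever happened earlier, $s$ enters with probability at least

$$
\beta\,\frac{2^{k-1}}{2^n-2^k}\ge\frac{\beta}{2^{t+1}} .
$$

Step 2 therefore ends with $s\notin V$ with probability at most $\exp(-\beta T/2^{t+1})$.

Suppose it ends with $s\in V$. There are fewer than $2^{k-1}$ pairs $\{u,u+s\}\ne\{0,s\}$ in $V$. Each survives step 3 with probability at most $(1-\beta)^R$. Making both failure probabilities at most $\epsilon/2$ gives the following.

**Theorem 3.2.** *If $f$ has gap $\beta$, Algorithm 3.1 finds $s$ with probability at least $1-\epsilon$ using*

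$$
Q=T+R=\left\lceil\frac{2^{t+1}}{\beta}\ln\frac2\epsilon\right\rceil+\left\lceil\frac{k+\log(1/\epsilon)}{-\log(1-\beta)}\right\rceil
$$

*queries. Under Simon's promise, and for fixed $\epsilon$, this is $n+O(2^t)$. For $t=1$ and $\epsilon=1/3$ it is $n+16$.*

The classical work between runs is Gaussian elimination.

**Example 3.3.** Let $n=3$, $k=2$ and $s=111$, which lies in no coordinate plane. Start with $V=\{000,100,010,110\}$ and suppose that $\ker y=\{000,110\}$. Two of the four choices of $v$, namely $001$ and $111$, give the subspace $\{000,110,001,111\}$. From then on $s$ is trapped.

**Remark 3.4.** The work can be shared by $M=\lceil2^t/n\rceil$ processors, each with its own subspace. Each makes $\lceil T/M\rceil$ repetitions of step 2, followed by $R+\lceil\beta^{-1}\ln 2M\rceil$ samples in step 3. By the same estimates, with probability at least $1-\epsilon$ some processor returns $s$ and none returns anything else. For fixed $\beta$ and $\epsilon$ each processor makes $O(n)$ queries, a count for which [4] uses $2^t$ quantum-linked nodes.

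## 4 Simon's algorithm with coordinate splits

Now fix $t$ and allow only the subspaces $V_J$. The subspace can no longer move, but the samples from different splits can be combined.

Sample every $V_J$ exactly $L=\lceil\beta^{-1}\ln(9n^t)\rceil$ times. Call a nonzero $u$ with at least $t$ zeros *consistent* if $y(u)=0$ for all the samples of all the $V_J$ that contain $u$. If $s$ has at least $t$ zeros, it is consistent.

A string $u\notin\{0,s\}$ with $d\geq t$ zeros lies in $\binom dt\ge d-t+1$ of the $V_J$. There are at most $n^d\le n^{t(d-t+1)}$ such strings. By Eq. (3.1), the probability that some wrong string is consistent is at most

$$
\sum_{d\ge t}n^d\,(9n^t)^{-(d-t+1)}\le\sum_{i\ge1}9^{-i}=\frac18 .
$$

If there is a consistent string, return it. Otherwise $s$ is one of the at most $n^t$ strings with fewer than $t$ zeros. For $t=1$ this means that $s=1\cdots1$.

For larger $t$, test each such $u$ by computing $z\cdot(f(x)+f(x+u))$ for $L$ random pairs $(x,z)$. One such bit takes two runs when $n\ge2t$. Choose $x'$ that agrees with $x$ in at least $t$ places and with $x+u$ in at least $t$ places. Then measure the phase acquired by $|x\rangle+|x'\rangle$ and by $|x'\rangle+|x+u\rangle$. The probability that some wrong $u$ gives 0 every time is at most $1/9$.

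**Theorem 4.1.** *For fixed $t$ and $\beta$, coordinate splits find $s$ with probability at least $2/3$ using $O(n^t\log n)$ queries. In the setting of [3], $t=1$, this is $O(n\log n)$.*

This bound concerns queries only. The consistent string is found by exhaustive search.

## 5 Lower bounds

In this section a run may use any input state, any workspace and any measurement.

**Theorem 5.1.** *Suppose that a distributed algorithm finds $s$ with probability at least $2/3$, either for all $f$ with gap $1/4$ (for any one $m\ge1$) or for all $f$ with Simon's promise (for any one $m\ge n$). Then:*

1. *$Q\ge n-16\log n-O(1)$.*
2. *If all supports have size at most $2^{n-t}$, then $Q=\Omega\big(\min(2^t,2^{n/16})\big)$.*
3. *If $t$ is fixed and every support lies in a coset of some $V_J$, then $Q=\Omega(n^t\log n)$.*

### 5.1 Random periodic functions

Draw $s$ uniformly from a set $S$ of nonzero strings, and draw $f$ uniformly among the functions with period $s$. The values of $f$ on the *cells* $\{x,x+s\}$ are independent and uniform. We may assume that $Q=o(N^{1/3})$. Under either hypothesis of the theorem, the algorithm then succeeds on this $f$ with probability at least $2/3-o(1)$:

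- For fixed $u$, the left side of Eq. (2.1) is an average of $N/4$ independent variables in $[0,1]$ with mean $1/2$. By Hoeffding's inequality, $f$ has gap $1/4$ except with probability $Ne^{-N/32}$.
- Zhandry [16, section 3.1] showed that $Q$ quantum queries distinguish a random function on $\{0,1\}^m$ from a random permutation with advantage $O(Q^3/2^m)$. For $m\ge n$, label the cells by distinct $m$-bit strings. A random permutation of the labels then gives a function with Simon's promise.

Fix the coins of the algorithm so as to keep this success probability. Extend the algorithm arbitrarily, with allowed runs, to sequences of outcomes that never occur.

After the query, the state of a run is $\sum_{x\in A}\sqrt{p_x}\,|x\rangle|\phi_x(f(x))\rangle$. Here $p$ is a probability distribution and the $\phi_x(b)$ are unit vectors. By enlarging the workspace and refining the outcomes, we may take the measurement to be in an orthonormal basis $\{|o\rangle\}$. The amplitude of the outcome $o$ is

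$$
\ell_o(f)=\sum_x\ell_{o,x}(f(x)),\qquad \ell_{o,x}(b)=\sqrt{p_x}\,\langle o|x,\phi_x(b)\rangle ,
$$

with $\ell_{o,x}=0$ for $x\notin A$. Completeness of the basis gives

$$
\sum_o|\ell_{o,x}(b)|^2=p_x,\qquad \sum_o\overline{\ell_{o,x}(b)}\,\ell_{o,x'}(b')=0\quad(x\ne x'). \tag{5.1}
$$

### 5.2 A forgetful oracle

The difficulty is that all the runs see the same $f$, so their outcomes are correlated. We replace the oracle by one that remembers only a few values.

With $b$ uniform, put $w_{o,x}=\mathbb E_b|\ell_{o,x}(b)|^2$ and $W_o=\sum_xw_{o,x}$. Then $\sum_oW_o=1$. Call $x$ *heavy* for $o$ if $w_{o,x}>\theta W_o$, and set

$$
\theta=(960\,Q^3)^{-2},\qquad h=Q/\theta=O(Q^7).
$$

The *forgetful oracle* keeps a set $H$ of *pinned* addresses together with their values. At the start $H$ is empty. For each run it draws a new $s$-periodic function, uniformly among those with the pinned values. After the outcome $o$, it pins the values of this function at the addresses that are heavy for $o$. Each run pins fewer than $1/\theta$ addresses, so $|H|\le h$.

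**Lemma 5.2.** *For every $s$, replacing the random periodic function by the forgetful oracle changes the probability of any set of outcome sequences by at most $1/20$.*

The proof is in appendix A.

A *history* lists the outcomes and the pinned values. Let $P_s$ be its distribution. Let $K_s(o,v)$ be the probability, given the history so far, of the next outcome $o$ and the newly pinned values $v$.

Define $P_0$ and $K_0$ in the same way, but with functions that have no imposed period. If the pinned values contradict the period $s$, put $K_s=K_0$.

**Lemma 5.3.** *For every history there are real functions $\Delta_s(o,v)$, $s\neq0$, with $|\Delta_s|\le K_0$ and the following properties.*

- *(a) The errors $X_s=\|K_s-K_0-\Delta_s\|_1$ satisfy $\sum_sX_s^2\le100h^2$.*
- *(b) $\Delta_s=0$ unless $s\in A+A$, and $\sum_s\|\Delta_s\|_1\le|A|$.*
- *(c) $\big\|\sum_s\alpha_s\Delta_s\big\|_1\le2\sqrt h\,\|\alpha\|_2$ for all real coefficients $\alpha_s$.*

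The proof is in appendix B. By (a), the average of $X_s$ over $S$ is at most $10h/\sqrt{|S|}$.

By Lemma 5.2, the algorithm succeeds against the forgetful oracle with probability at least $1/2$ when $n$ is large. We now bound this probability from above.

### 5.3 Proof of parts 1 and 2

Take $S$ to be all the nonzero strings.

For part 1, assume that $Q\le n$. Let $M_s$ be the product of $\min(K_s,K_0+\Delta_s)$ along a history. Then $M_s\le P_s$ and $M_s\le2^QP_0$.

The mass that $M_s$ loses in one run is at most $\sum_\omega M_s(\omega)X_s(\omega)$, where $\omega$ ranges over the histories before that run. By Cauchy–Schwarz and (a), the average of this over $s$ is at most $10h\sqrt{2^Q/|S|}$. Hence

$$
\frac12\le\frac{2^Q}{|S|}+10\,Qh\sqrt{\frac{2^Q}{|S|}} .
$$

Since $Qh=O(n^8)$, we get $2^Q=\Omega(N/n^{16})$.

For part 2, replace $K_s$ by $K_0$ one run at a time, starting with the first. Each replacement changes the distribution, in $\ell_1$ norm, by at most the $P_0$-average of $\|K_s-K_0\|_1$. Under $P_0$ the answer is independent of $s$. So (a) and (b) give

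$$
\frac12\le\frac1{N-1}+Q\left(\frac{2^{n-t}}{N-1}+\frac{10h}{\sqrt{N-1}}\right).
$$

Since $Qh=O(Q^8)$, either $Q=\Omega(2^t)$ or $Q=\Omega(N^{1/16})$. $\square$

### 5.4 Proof of part 3

Assume that $Q\le n^{t+1}$. Take $S$ to be the strings with exactly $d=20(t+1)$ zeros. Then $\sqrt{|S|}=\Theta(n^{10t+10})$, and for every $J$

$$
q:=\Pr[s\in V_J]=\binom dt\Big/\binom nt=O(n^{-t}).
$$

Call a run on a coset of $V_J$ a *hit* if $s\in V_J$, and let $r=\lfloor\log n\rfloor$. We show that the algorithm needs $r$ hits, and that it cannot aim its runs before it has them.

Define two measures on histories. Up to and including the $r$-th hit, $P'_s$ uses the kernel $K_s$ and $\Lambda_sP_0$ uses the kernel $K_0+\Delta_s$. After that both use $K_0$. By (b) only hits change $\Lambda_s$, so

$$
0\le \Lambda_s\le2^r\le n .
$$

Replacing kernels one run at a time, and using (a), gives for histories of any length

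$$
\mathbb E_s\|P'_s-\Lambda_sP_0\|_1\le\epsilon_1:=10\,nQh/\sqrt{|S|}. \tag{5.2}
$$

Fix $J$. In one run, $\mathbb E_s[\Lambda_s\mathbf 1(s\in V_J)]$ changes by $\sum_s\alpha_s\Delta_s/K_0$. The coefficients are supported on $S$, depend only on the earlier history, and satisfy $|\alpha_s|\le n/|S|$. Applying (c) to each run gives

$$
\mathbb E_{P_0}\Big|\mathbb E_s[\Lambda_s\mathbf 1(s\in V_J)]-q\Big|\le\epsilon_2:=2nQ\sqrt{h/|S|}. \tag{5.3}
$$

The algorithm chooses its next $J$ from at most $n^t$ possibilities. By Eqs. (5.2) and (5.3), under $P'_s$ with $s$ random, each run is a hit with probability at most $q+\epsilon_1+n^t\epsilon_2$. Also

$$
Q(\epsilon_1+n^t\epsilon_2)=O\big(n^{9t+10}/\sqrt{|S|}\big)=o(1).
$$

So $r$ or more hits occur with probability at most $Qq/r+o(1)$.

Under $P'_s$ the answer is correct with probability at most $n/|S|+\epsilon_1=o(1)$. The distributions $P_s$ and $P'_s$ agree on all histories with fewer than $r$ hits. Therefore $1/2\le Qq/r+o(1)$, which gives $Q=\Omega(n^t\log n)$. $\square$

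### 5.5 Circuits that measure the output

Simon's circuit writes $f(x)$ into a blank output register, which may be measured in the computational basis right after the query. Call a run with this property *Simon-like*. Its input superposition and the rest of its measurement are arbitrary. For such runs the restriction $t\le n/16$ can be dropped.

**Theorem 5.4.** *Under Simon's promise with $m\geq n$, and with Simon-like runs of support at most $2^{n-t}$, the complexity is $\Theta\big(n+\min(2^t,2^{n/2})\big)$ for all $t$.*

*Proof.* Simon's circuit on $a+V$ gives $y(s)=0$ if $s\in V$, and $\Pr[y(u)=1]=1/2$ for the other nonzero $u\in V$. So Algorithm 3.1 applies unchanged. Alternatively, $O(2^{n/2})$ classical queries on two complementary subspaces find a collision. The lower bound $\Omega(n)$ is part 1 of Theorem 5.1.

For the remaining bound, draw $s\ne0$ uniformly, and draw $f$ uniformly subject to Simon's promise. Once the output is measured, the only coherence left in the address is between $x$ and $x+s$. Measuring the address as well changes any probability by at most $\frac12\sum_x\sqrt{p_xp_{x+s}}$. The sum of this over $s$ is at most $\frac12(\sum_x\sqrt{p_x})^2\le|A|/2$.

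Insert these measurements one run at a time, starting with the first. Count it as a success if two measured addresses ever differ by $s$. Every history of modified runs without such a pair has the same probability as for a random injective function, which does not depend on $s$. So each insertion lowers the average success probability by at most $2^{n-t}/(2(N-1))$.

After the last insertion all queries are classical, and the success probability is at most $(1+Q^2/2)/(N-1)$. Hence

$$
\frac23\le\frac{1+Q^2/2+Q\,2^{n-t}/2}{N-1},
$$

which gives $Q=\Omega(\min(2^t,2^{n/2}))$. $\square$

Collecting the bounds, period finding with $n-t$ address qubits and one query per circuit costs:

- $\Theta(n+2^t)$ with affine splits, for $t\le n/16$. Splitting along arbitrary subsets does no better.
- $(1+o(1))\,n$ with affine splits, under Simon's promise, when $2^t=o(n)$.
- $\Theta(n+\min(2^t,2^{n/2}))$ with Simon-like runs, for all $t$.
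- $\Theta(n^t\log n)$ with coordinate splits, for fixed $t$.

## 6 Conclusion

Distributing Simon's algorithm over classically linked processors need not square its cost. With affine splits, the penalty for $t$ missing qubits is an additive $O(2^t)$. With one query per circuit, the cost is polynomial exactly when $t=O(\log n)$.

The algorithms need an oracle that can be split anew, as in [3]. They do not apply when each node holds one fixed black-box subfunction, as in [4]. The analysis assumes ideal gates, and a faulty sample can release a trapped period. The lower bounds do not cover circuits that make several queries. For general runs with $t>n/16$, they leave a gap between $2^{n/16}$ and the upper bound.

## Appendix A: Forgetting the light addresses

We prove Lemma 5.2. Fix $s$, and regard a periodic $f$ as the list of its values $b_i$ on the cells.

### A.1 Oscillations

Let $F(f)$ be the probability of some event in at most $Q$ runs with the oracle $f$. Let $\operatorname{osc}_iF$ be the maximum of $F$ minus its minimum as $b_i$ varies and the other values stay fixed. It does not depend on $b_i$. We claim that at every $f$

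$$
\sum_i\operatorname{osc}_iF\le D:=8Q^2. \tag{A.1}
$$

The argument is the one used in [17] for bounded polynomials on the cube. Let $b_i^+$ maximize $F$ in coordinate $i$ at $f$. Replace each $b_i$ by $b_i^+$ independently with probability $\lambda$.

$F$ is a sum of products of at most $Q$ factors $|\ell_o|^2$. It is therefore a sum of terms that each depend on at most $2Q$ cells. So its mean is a polynomial in $\lambda$ of degree at most $2Q$ that maps $[0,1]$ into $[0,1]$.

By Markov's inequality for polynomials, the derivative at $\lambda=0$ is at most $4Q^2$. This derivative equals $\sum_i(\max_{b_i}F-F)$. The same argument with minimizers completes the proof of Eq. (A.1).

### A.2 A covariance bound

Let some cells be fixed, and let the others be independent and uniform. Let $\ell=c+G$, where $G=\sum_iG_i(b_i)$ runs over the free cells, $\mathbb EG_i=0$ and $\|G_i\|_2\le\eta$. We claim that

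$$
\big|\operatorname{Cov}(|\ell|^2,F)\big|\le D\big(\eta\|\ell\|_2+\eta^2\big). \tag{A.2}
$$

Write $|\ell|^2-\mathbb E|\ell|^2=\sum_iY_i$, where

$$
Y_i=\operatorname{Re}\big(G_i\,\overline{(2c+G-G_i)}\big)+|G_i|^2-\|G_i\|_2^2 .
$$

Let $\mathbb E_i$ be the average over $b_i$ alone. Then $\mathbb E_iY_i=0$, and $|2c+G-G_i|\le\mathbb E_i|2c+G|$. Therefore

$$
|\mathbb E_i(Y_iF)|\le\tfrac12\operatorname{osc}_iF\cdot\mathbb E_i|Y_i|\le\tfrac12\operatorname{osc}_iF\cdot\big(\eta\,\mathbb E_i|2c+G|+2\eta^2\big).
$$

Take expectations, using that $\operatorname{osc}_iF$ does not depend on $b_i$, and sum over $i$. Eq. (A.1) and $\|2c+G\|_2\le2\|\ell\|_2$ give Eq. (A.2).

### A.3 Replacing the runs

In process $j$, the first $j$ runs use the forgetful oracle. One more function is then drawn, with the pinned values, and is used for all the later runs. Process $0$ is the true process and process $Q$ is the forgetful one.

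To compare processes $j-1$ and $j$, condition on the history before run $j$. Let $F_o(f)$ be the probability of the event in question when run $j$ gives $o$ and the later runs use $f$.

For each $o$, condition also on the values $v$ at its heavy addresses, with $v$ distributed as it is before the run. Process $j-1$ contributes $\mathbb E[|\ell_o|^2F_o]$, while process $j$ contributes $\mathbb E|\ell_o|^2\,\mathbb EF_o$.

A free cell contains no heavy address, so Eq. (A.2) applies with $\eta=2\sqrt{\theta W_o}$. Also $\mathbb E_v\|\ell_o\|_2\le\sqrt{\Pr(o)}$. The two processes thus differ by at most

$$
D\sum_o\Big(2\sqrt{\theta W_o\Pr(o)}+4\theta W_o\Big)\le6D\sqrt\theta .
$$

Summing over the $Q$ runs gives $48Q^3\sqrt\theta=1/20$. $\square$

## Appendix B: One run with and without a period

We prove Lemma 5.3. Fix the history. Let $H_o$ be $H$ together with the addresses that are heavy for $o$.

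Put $g_{o,x}=\ell_{o,x}-\mathbb E_b\ell_{o,x}(b)$ and $\langle g,g'\rangle=\mathbb E_b\overline{g(b)}g'(b)$. Then $\|g_{o,x}\|^2\le w_{o,x}$, and Eq. (5.1) gives

$$
\sum_o\|g_{o,x}\|^2\le p_x,\qquad\sum_o\langle g_{o,x},g_{o,x'}\rangle=0\quad(x\ne x'). \tag{B.1}
$$

Without a period, the new values $v$ have prior probability $\pi_o=2^{-m|H_o\setminus H|}$. Let $c_{o,v}$ be the mean of $\ell_o$ given all the values on $H_o$. Then

$$
K_0(o,v)=\pi_o\Big(|c_{o,v}|^2+\sum_{x\notin H_o}\|g_{o,x}\|^2\Big).
$$

Define

$$
\Delta_s(o,v)=\pi_o\sum_{x:\;x,\,x+s\notin H_o}\langle g_{o,x},g_{o,x+s}\rangle .
$$

This is real, by the symmetry $x\leftrightarrow x+s$. Cauchy–Schwarz gives $|\Delta_s|\le K_0$.

### B.1 Parts (b) and (c)

A term of $\Delta_s$ vanishes unless $x$ and $x+s$ both lie in $A$. Moreover,

$$
\sum_s\|\Delta_s\|_1\le\sum_o\Big(\sum_{x\in A}\|g_{o,x}\|\Big)^2\le|A|\sum_oW_o=|A| .
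$$

This proves (b).

For (c), first drop the condition $x+s\notin H_o$ in the definition of $\Delta_s$. By Cauchy–Schwarz and Eq. (B.1), the resulting sum has norm at most

$$
\sum_{o,x}\|g_{o,x}\|\,\Big\|\sum_s\alpha_sg_{o,x+s}\Big\|\le\Big(\sum_{x,s}\alpha_s^2\,p_{x+s}\Big)^{1/2}=\|\alpha\|_2 .
$$

The terms that were added have norm at most

$$
\sum_o\sum_{x\in H_o}\|g_{o,x}\|\sum_s|\alpha_s|\,\|g_{o,x+s}\|\le\sum_o\sqrt{hW_o}\;\|\alpha\|_2\sqrt{W_o}=\sqrt h\,\|\alpha\|_2 .
$$

This proves (c).

### B.2 Part (a)

Call $o$ *bad* for $s$ if $s\in H_o+H_o$, and *good* otherwise. Let $\kappa_s$ be the $K_0$-probability of a bad outcome. An outcome is bad for at most $h^2$ strings, so $\sum_s\kappa_s\le h^2$. Note also that $X_s\le3$ for every $s$.

Suppose that $s\notin H+H$, and let $f$ be a uniform $s$-periodic function with the pinned values. Form $f^o$ from $f$ by redrawing some values independently: those on $H_o+s$ if $o$ is good, and those on $H+s$ if $o$ is bad. Put

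$$
e_o=\ell_o(f)-\ell_o(f^o),\qquad\delta_s^2=\sum_o\mathbb E|e_o|^2 .
$$

*Good outcomes.* The addresses in $H_o$ lie in distinct cells, so $v$ is uniform. Given $v$, the function $f^o$ is periodic on the cells that avoid $H_o$, and has independent values on $H_o+s$. Therefore

$$
K_s(o,v)=\pi_o\,\mathbb E\big[|\ell_o(f)|^2\mid v\big],\qquad (K_0+\Delta_s)(o,v)=\pi_o\,\mathbb E\big[|\ell_o(f^o)|^2\mid v\big].
$$

Since $\sum_o|\ell_o(f)|^2=1$, the good outcomes contribute at most $2\delta_s+\sum_{o\text{ good}}\mathbb E|e_o|^2$ to $X_s$.

*Bad outcomes.* Write $K_0(o)=\sum_vK_0(o,v)$. The same computation with $H$ in place of $H_o$ gives $\mathbb E|\ell_o(f^o)|^2\le2K_0(o)$. Hence $\sum_vK_s(o,v)\le4K_0(o)+2\,\mathbb E|e_o|^2$. As $0\le K_0+\Delta_s\le2K_0$, a bad outcome contributes at most $6K_0(o)+2\,\mathbb E|e_o|^2$.

Altogether,

$$
X_s\le2\delta_s+2\delta_s^2+6\kappa_s .
$$

This also holds for $s\in H+H$ if we put $\delta_s=0$, since then $\kappa_s=1$. Multiply by $X_s$, and use $X_s\le3$ and $2\delta_sX_s\le2\delta_s^2+X_s^2/2$. The result is

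$$
X_s^2\le16\,\delta_s^2+36\,\kappa_s. \tag{B.2}
$$

It remains to bound $\delta_s$. The difference $e_o$ is a sum of at most $2h$ terms. For each redrawn address $x+s$, these are $\ell_{o,x+s}$ evaluated at $f(x)$ and, with a minus sign, at the redrawn value.

If $x\in H$, the mean square of either term sums over $o$ to $p_{x+s}$, by Eq. (5.1). If $x\in H_o\setminus H$, then $o$ is good and both arguments are uniform, so the mean square is $w_{o,x+s}$. By Cauchy–Schwarz,

$$
\sum_s\delta_s^2\le4h\sum_s\Big(\sum_{x\in H}p_{x+s}+\sum_o\sum_{x\in H_o\setminus H}w_{o,x+s}\Big)\le4h\Big(|H|+\frac1\theta\Big)\le4h^2 .
$$

Summing Eq. (B.2) over $s$ gives $\sum_sX_s^2\le64h^2+36h^2=100h^2$. $\square$
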